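\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of \'etale Rost nilpotence]{A short proof of Rost nilpotence in \'etale motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenschon and Sawant proved that a correspondence $\alpha$ on a smooth projective scheme over a perfect field acts nilpotently on \'etale motivic cohomology, away from the characteristic, if it vanishes over a Galois extension. We give a proof that uses no spectral sequence and no filtration. It rests on the observation that $1-t\alpha$ is invertible because it is \'etale locally the identity.
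\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective scheme over a field $k$, and write $\End_k(X)$ for the endomorphism ring of its integral Chow motive. The \emph{Rost nilpotence principle} predicts that an element of $\End_k(X)$ which becomes zero over some extension of $k$ is nilpotent. It is known for quadrics by work of Rost \cite{Rost}, for projective homogeneous varieties by work of Chernousov, Gille and Merkurjev \cite{CGM}, and for surfaces over perfect fields by work of Gille \cite{Gille}, Rosenschon and Sawant \cite{RS} and Diaz \cite{Diaz}. See \cite{Kumallagov} for recent results in higher dimension.

The approach of Rosenschon and Sawant starts from an analogue of the principle for the \'etale motivic, or Lichtenbaum, cohomology groups $H^m_{\rm L}(-,\Z(n))$. This analogue holds in every dimension \cite[Theorem 1.1]{RS}, and our purpose is to give a simpler proof of it.

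\begin{theorem}[Rosenschon--Sawant]
\label{main}
Let $k$ be a perfect field of exponential characteristic $p$, and let $X$ be a smooth projective $k$-scheme. Suppose that $\alpha\in\End_k(X)$ satisfies $\alpha_E=0$ for a Galois extension $E/k$. Then some power of $\alpha$ acts as zero on all the groups $H^m_{\rm L}(X\times X,\Z(n))[1/p]$.
\end{theorem}

The proof in \cite{RS} uses the Hochschild--Serre spectral sequence of the unbounded complex $\Z(n)_{\et}$. One needs to know that it converges, that it induces a finite filtration, and that it is compatible with the products and Gysin maps through which $\alpha$ acts. The first two points are settled by a comparison with Zariski motivic cohomology for rational coefficients and with \'etale cohomology for torsion coefficients. The later variants known to us, for $p$-primary coefficients \cite{Diaz} and for ideals of correspondences \cite{Kumallagov}, also use the Hochschild--Serre filtration.

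We adjoin a variable $t$ instead. The operator $1-t\alpha$ is the identity over $E$, so it is invertible in the category of \'etale motives over $k$. Its inverse gives a cohomology class whose coefficients are the powers of $\alpha$. Modulo $[E:k]$ this class is a polynomial in $t$, since \'etale cohomology commutes with direct sums. So the class of some power of $\alpha$ is divisible by $[E:k]$. As $[E:k]\alpha=0$, the class of the next power is zero.

Thus the spectral sequence, the three verifications above and the rational comparison theorem all drop out. We use only the formalism of \'etale motives, which is already needed to define the action, and the identification with \'etale cohomology for finite coefficients. These are recalled in Section \ref{sec:motives}, and the proof is in Section \ref{sec:proof}. Section \ref{sec:index} is not needed for the theorem; it recovers an explicit exponent.

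The devices we use have a history. That $1-ta$ is a unit in a polynomial ring only if $a$ is nilpotent is classical; compare \cite[Chapter 1, Exercise 2]{AM}. In a triangulated category the cone of $1-ta$ is the mapping telescope of $a$, and telescopes are a standard test for nilpotence in homotopy theory \cite{DHS}. The closest argument we know is due to Mattis and Tubach \cite{MT}. They combine this test with conservativity of base change to show that torsion maps between \'etale motivic spheres are nilpotent, under a hypothesis of bounded cohomological dimension. We avoid such a hypothesis by passing to finite coefficients by means of the transfer, a reduction that appears in work on Rost nilpotence in \cite{Diaz} and \cite{Schreieder}.

\subsection*{Notation}
The field $k$ is perfect of exponential characteristic $p$, and $R=\Z[1/p]$. As in \cite{RS}, schemes are separated, equidimensional and of finite type over $k$. Products are taken over $k$, and a subscript $E$ denotes base change to $E$. A \emph{Galois module} is a discrete $R$-module with a continuous action of the absolute Galois group of $k$.

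\section{Correspondences and \'etale motives}
\label{sec:motives}

This section contains only standard material. Let $\DM_{\et}=\DM_{\et}(k,R)$ be the category of \'etale motives of \cite{CD}. It is a tensor triangulated category with unit $R$. It has arbitrary direct sums, and the tensor product commutes with them. A smooth scheme $Y$ has a motive $M(Y)$, and for $n\geq0$ one has \cite[Theorem 7.1.2]{CD}
\[
H^{m,n}(Y):=\Hom(M(Y),R(n)[m])\cong H^m_{\rm L}(Y,\Z(n))[1/p].
\]
The Lichtenbaum groups vanish for $n<0$, so we assume $n\geq 0$ throughout. The change of topology gives the cycle map $\sigma\colon\CH^n(Y)\to H^{2n,n}(Y)$.

\subsection*{Correspondences}
Let $X$ be smooth and projective of dimension $d$, and put $Y=X\times X$. The ring $\End_k(X)=\CH^d(Y)$ has the diagonal $\Delta_X$ as its unit. The action in Theorem \ref{main} is the right module structure on $H^{m,n}(Y)$ given by
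\begin{equation}
\label{eq:action}
x\cdot\alpha={p_{13}}_*\bigl(p_{12}^*\sigma(\alpha)\cup p_{23}^*x\bigr),
\end{equation}
where the $p_{ij}\colon X^3\to X^2$ are the projections \cite[Section 3]{RS}.

Voevodsky's functor from Chow motives (\cite[Chapter 5, Proposition 2.1.4]{VSF}, \cite[Lecture 20]{MVW}), followed by the change of topology, makes $M$ an additive tensor functor on Chow correspondences of degree $0$. In these terms \eqref{eq:action} reads
\begin{equation}
\label{eq:composition}
x\cdot\alpha=x\circ M(\alpha\times\Delta_X).
\end{equation}
For Theorem \ref{main} we need \eqref{eq:composition} only when $x=\sigma(z)$ with $z\in\CH^d(Y)$. In that case it is the image under $\sigma$ of the identity $z\circ\alpha=(\alpha\times\Delta_X)^*z$ in $\CH^d(Y)$.

\subsection*{Galois modules}
A Galois module is an \'etale sheaf with transfers. This gives a triangulated tensor functor from the derived category of Galois modules to $\DM_{\et}$, which preserves direct sums \cite[Section 3]{CD}. We omit it from the notation. If $E/k$ is finite Galois with group $G$, it takes $R[G]$ to $M(\Spec E)$.

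\subsection*{Finite coefficients}
Let $Y$ be smooth, let $N\geq1$ be prime to $p$, and let $F$ be a Galois module which is free over $R$, of any rank. Then, naturally in $F$,
\[
\Hom(M(Y),(F/N)(n)[m])\cong H^m_{\et}(Y,F\otimes\mu_N^{\otimes n}).
\]
This is the identification of \'etale motivic cohomology with \'etale cohomology for torsion coefficients; see \cite[Theorem 4.5.2]{CD}, and \cite[Section 5.4 and Corollary 5.5.5]{CD} for the passage from $R$ to $\Z/N$. The sequence $0\to F\to F\to F/N\to0$ therefore gives an injection, natural in $F$,
\begin{equation}
\label{eq:finite}
\Hom(M(Y),F(n)[m])/N\hookrightarrow H^m_{\et}(Y,F\otimes\mu_N^{\otimes n}).
\end{equation}

\section{\'Etale motivic cohomology and the geometric series}
\label{sec:proof}

In this section we prove Theorem \ref{main}. We first record the well-known fact that isomorphisms of \'etale motives can be detected on a Galois cover.

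\begin{lemma}
\label{lem:local}
Let $G$ be the group of a finite Galois extension of $k$. A morphism $\varphi$ in $\DM_{\et}$ is an isomorphism if $\id_{R[G]}\otimes\varphi$ is one.
\end{lemma}

\begin{proof}
Let $C$ be a cone of $\varphi$. The complexes $B$ of Galois modules with $B\otimes C=0$ form a triangulated subcategory of the derived category, closed under direct sums. It contains $R[G]$, hence every bounded above complex of free $R[G]$-modules, and in particular a free resolution of $R$. So $C=R\otimes C=0$.
\end{proof}

Give the polynomial ring $R[t]$ the trivial Galois action. For an object $T$ of $\DM_{\et}$ we have $R[t]\otimes T=\bigoplus_{i\geq0}t^i\,T$. If $y$ is a morphism with target $R[t]\otimes T$, we call its composite with the $i$th projection to $T$ the \emph{$i$th coefficient} of $y$, and denote it by $y_i$.

\begin{lemma}
\label{lem:polynomial}
Let $Y$ be smooth and let $N\geq1$ be prime to $p$. For every morphism $y\colon M(Y)\to R[t]\otimes R(n)[m]$, all but finitely many of the coefficients $y_i\in H^{m,n}(Y)$ are divisible by $N$.
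\end{lemma}

\begin{proof}
\'Etale cohomology of sheaves on a noetherian scheme commutes with direct sums \cite[Expos\'e VII, 3.3]{SGA4}. So \eqref{eq:finite}, with $F=R[t]$, sends $y$ to an element of
\[
H^m_{\et}(Y,R[t]\otimes\mu_N^{\otimes n})=\bigoplus_{i\geq0}t^i\,H^m_{\et}(Y,\mu_N^{\otimes n}).
\]
By naturality, its $i$th component is the image of $y_i$. Almost all components are zero, and we conclude by the injectivity of \eqref{eq:finite} for $F=R$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
A rational equivalence over $E$ is defined over a finite subextension, so we may assume that $E/k$ is finite Galois, with group $G$. Let $N$ be the prime-to-$p$ part of $[E:k]$. Put $d=\dim X$ and $Y=X\times X$, and let $a=M(\alpha\times\Delta_X)$, an endomorphism of $M(Y)$.

The classes $[E:k]\alpha$ and $\Delta_{\Spec E}\times\alpha$ vanish, because they are the pushforwards of $\alpha_E$ along $Y_E\to Y$ and along the closed immersion $Y_E\to X_E\times X_E$, respectively. Applying $M$, we get
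\begin{equation}
\label{eq:a}
Na=0\qquad\text{and}\qquad\id_{R[G]}\otimes a=0.
\end{equation}

Consider the endomorphism $\varphi=\id-t\otimes a$ of $R[t]\otimes M(Y)$. By \eqref{eq:a}, $\id_{R[G]}\otimes\varphi$ is the identity. Hence $\varphi$ is invertible by Lemma \ref{lem:local}. Let $j\colon M(Y)\to R[t]\otimes M(Y)$ be the inclusion of the summand $t^0M(Y)$, and put $s=\varphi^{-1}\circ j$. Comparing coefficients in $\varphi\circ s=j$ gives $s_0=\id$ and $s_i-a\circ s_{i-1}=0$ for $i\geq1$. Thus $s_i=a^i$. By \eqref{eq:composition}, the morphism
\[
(\id\otimes\sigma(\Delta_X))\circ s\colon M(Y)\longrightarrow R[t]\otimes R(d)[2d]
\]
has coefficients $\sigma(\Delta_X)\circ a^i=\sigma(\alpha^{\circ i})$.

Lemma \ref{lem:polynomial} now gives an integer $r\geq 0$ and a class $z\in H^{2d,d}(Y)$ with $\sigma(\alpha^{\circ r})=Nz$. Therefore
\[
\sigma(\alpha^{\circ(r+1)})=(Nz)\circ a=z\circ(Na)=0.
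\]
By \eqref{eq:action}, $\alpha^{\circ(r+1)}$ acts as zero on $H^{m,n}(Y)$ for all $m$ and $n$. \qed

\begin{remark}
If $M(Y)$ is a compact object of $\DM_{\et}$, then $s$ factors through a finite sum and the proof ends at $s_i=a^i$. Compactness can fail when $k$ has infinite cohomological dimension, as for $k=\mathbb R$. This is the only reason for reducing modulo $N$.
\end{remark}

\section{The index of nilpotence}
\label{sec:index}

Theorem \ref{main} does not specify an exponent, and the proof above does not produce one. The exponent $m+1$ noted in \cite[Remark 3.2]{RS} can be obtained from \eqref{eq:finite} and \eqref{eq:a} by dimension shifting. This second argument is closer to the original one, since it uses finitely many steps of the tower underlying the descent spectral sequence (compare \cite[Section 3]{Mathew}). We do not treat the further bound in that remark involving the cohomological dimension of $k$.

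\begin{proposition}
In the situation of Theorem \ref{main}, $\alpha^{\circ r}$ acts as zero on $H^{m,n}(X\times X)$ whenever $r>\max\{m,0\}$. Moreover, $\alpha^{\circ(2\dim X+1)}$ acts as zero for all $m$ and $n$.
\end{proposition}

\begin{proof}
Keep the notation of the previous proof. The map $u\colon R\to R[G]$, $1\mapsto\sum_{g\in G}g$, has an $R$-free cokernel $L$ and gives a distinguished triangle
\[
L[-1]\xrightarrow{\ \delta\ }R\xrightarrow{\ u\ }R[G]\longrightarrow L.
\]
Composing $u\circ\delta=0$ with the augmentation gives $|G|\delta=0$, so $N\delta=0$. For any morphism $y\colon M(Y)\to T$, we have by \eqref{eq:a}
\[
(u\otimes\id_T)\circ y\circ a=(\id_{R[G]}\otimes y)\circ(\id_{R[G]}\otimes a)\circ(u\otimes\id_{M(Y)})=0.
\]
Hence $y\circ a$ lifts along $\delta\otimes\id_T$.

Put $T_i=L^{\otimes i}(n)[m-i]$ and $\delta_i=\delta\otimes\id\colon T_{i+1}\to T_i$. Starting from any $x_0\in H^{m,n}(Y)$, we obtain morphisms $x_i\colon M(Y)\to T_i$ with $x_i\circ a=\delta_i\circ x_{i+1}$. Thus
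\[
x_0\circ a^r=\delta_0\circ\cdots\circ\delta_{r-1}\circ x_r.
\]
Since $m-r<0$ and sheaf cohomology vanishes in negative degrees, \eqref{eq:finite} shows that $x_r$ is divisible by $N$. As $N\delta_0=0$, we get $x_0\circ a^r=0$, which is the first assertion by \eqref{eq:composition}. Taking $x_0=\sigma(\Delta_X)$ gives $\sigma(\alpha^{\circ(2d+1)})=0$, and the second assertion follows from \eqref{eq:action}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4}
M. Artin, A. Grothendieck, J.-L. Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 2},
Lecture Notes in Math. 270, Springer, 1972.

\bibitem{AM}
M. F. Atiyah, I. G. Macdonald,
\emph{Introduction to commutative algebra},
Addison-Wesley, 1969.

\bibitem{CGM}
V. Chernousov, S. Gille, A. Merkurjev,
\emph{Motivic decomposition of isotropic projective homogeneous varieties},
Duke Math. J. 126 (2005), 137--159.

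\bibitem{CD}
D.-C. Cisinski, F. D\'eglise,
\emph{\'Etale motives},
Compositio Math. 152 (2016), 556--666.

\bibitem{DHS}
E. Devinatz, M. Hopkins, J. Smith,
\emph{Nilpotence and stable homotopy theory I},
Ann. of Math. 128 (1988), 207--241.

\bibitem{Diaz}
H. A. Diaz,
\emph{Rost nilpotence and higher unramified cohomology},
arXiv:1807.08163.

\bibitem{Gille}
S. Gille,
\emph{On Chow motives of surfaces},
J. Reine Angew. Math. 686 (2014), 149--166.

\bibitem{Kumallagov}
D. Kumallagov,
\emph{Uniform Rost nilpotence and birational motives},
arXiv:2609.20228.

\bibitem{Mathew}
A. Mathew,
\emph{The Galois group of a stable homotopy theory},
Adv. Math. 291 (2016), 403--541.

\bibitem{MT}
K. Mattis, S. Tubach,
\emph{Nilpotence of $\eta$ in \'etale motivic spectra},
arXiv:2511.09476.

\bibitem{MVW}
C. Mazza, V. Voevodsky, C. Weibel,
\emph{Lecture notes on motivic cohomology},
Clay Math. Monographs 2, Amer. Math. Soc., 2006.

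\bibitem{RS}
A. Rosenschon, A. Sawant,
\emph{Rost nilpotence and \'etale motivic cohomology},
Adv. Math. 330 (2018), 420--432; arXiv:1706.06386.

\bibitem{Rost}
M. Rost,
\emph{The motive of a Pfister form},
preprint, 1998.

\bibitem{Schreieder}
S. Schreieder,
\emph{Refined unramified cohomology of schemes},
arXiv:2010.05814.

\bibitem{VSF}
V. Voevodsky, A. Suslin, E. M. Friedlander,
\emph{Cycles, transfers, and motivic homology theories},
Ann. of Math. Studies 143, Princeton University Press, 2000.

\end{thebibliography}

\end{document}
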